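# The vertex-transitive polyhedra of higher genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the vertex-transitive polyhedra of genus at least two in Euclidean 3-space, a problem open since the work of Grünbaum and Shephard in 1984. There are exactly thirteen combinatorial types, six more than in the known list. The new ones include polyhedra of genus 12, 30 and 31. We deduce the conjecture of Gévay, Schulte and Wills that only the Grünbaum polyhedron is combinatorially regular.

## 1. Introduction

As in [GSW], a *polyhedron* is a closed connected surface embedded in ℝ³ and tiled face-to-face by finitely many convex polygons, no two adjacent ones coplanar. It is *vertex-transitive* if its isometry group G is transitive on its vertices. The following was known.

- Grünbaum and Shephard [GS] found infinitely many examples of genus 1, and five of genus 3, 5, 7, 11 and 19. Grünbaum [G] found a second one of genus 5.
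- Gévay, Schulte and Wills [GSW] found a second one of genus 11. They proved that in genus at least 2 the group G is the rotation group T, O or I of a Platonic solid. Among these seven examples only Grünbaum's is combinatorially regular, and they conjectured that no other regular one exists.
- Leopold [L] proved that in genus at least 2 the group acts simply transitively on the vertices, and that G = T gives exactly one type, of genus 3.

The cases O and I remained open. Partial results on them are announced in [L]. I have not been able to consult these, or Leopold's dissertation, so "new" below refers to the list in [GSW] and [L].

**Theorem.** *There are exactly thirteen combinatorial types of vertex-transitive polyhedra of genus at least 2:*

| genus | group | vertex degree | faces | types | new |
|---|---|---|---|---|---|
| 3 | T | 8 | 32 triangles | 1 | |
| 5 | O | 8 | 64 triangles | 2 | |
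| 7 | O | 8 | 48 triangles, 12 squares | 1 | |
| 11 | I | 8 | 160 triangles | 2 | |
| 11 | I | 7 | 100 triangles, 30 rectangles | 1 | 1 |
| 12 | O | 11 | 80 triangles, 6 squares | 1 | 1 |
| 19 | I | 8 | 120 triangles, 24 pentagons | 1 | |
| 30 | I | 11 | 200 triangles, 12 pentagons | 2 | 2 |
| 31 | I | 12 | 240 triangles | 2 | 2 |

**Corollary.** *The possible genera of vertex-transitive polyhedra are exactly 0, 1, 3, 5, 7, 11, 12, 19, 30 and 31. In genus at least 2, only the type of the Grünbaum polyhedron is combinatorially regular.*

The method is to label each edge by the sequence of mirrors it crosses. Faces then become relations in a free product (§2). With three exceptions, every triangle must contain one of three edges of the convex hull (§§3–4). Cutting along these edges leaves only small discs, which can be listed (§5). The new polyhedra are constructed in §6.

No computer is used. The finite enumerations are manipulations of short digit strings, and we say how each is obtained.

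## 2. Edges as words

Let G be O or I, and let q = 4 or 5 respectively. Put t = 2cos(π/q), τ = (1+√5)/2 and σ = 1/τ. Fix a vertex v.

### 2.1 Configurations

The reductions in this subsection follow [L]. Subdivide the faces invariantly by diagonals until each is one of:

- a *triangle*, which from now on means one with trivial stabilizer;
- a *cap*, a regular polygon whose vertices are an orbit of a rotation.

The subdivided surface stays embedded when v is moved slightly, so we take v generic. We call the result a *configuration*. Edges and faces will usually mean their G-orbits.

An edge [v,wv] has label w, and its reverse has label w⁻¹. Unless w turns through the smallest angle available on its axis, the edge crosses one of its images. A rotation axis meets the surface only in centres of caps and in midpoints of half-turn edges.

The triangle with vertices v, xv, xyv is written as a relation x·y = z. Its orbit has three corners at v:

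$$[x,z],\qquad [x^{-1},y],\qquad [y^{-1},z^{-1}].$$

A cap with label w has the corner [w,w⁻¹]. All corners together form a single cycle. A half-turn edge lies in one face orbit, and every other edge lies in two.

### 2.2 Roots and words

The group G×{±1} is a reflection group. Let A, B, C be the reflections in the walls of the chamber of v, with (AB)^q = (BC)³ = (AC)² = 1. Put D = AC. Let a, b, c be the inward unit normals of these walls, regarded as linear forms. Each root below also denotes its positive value at v:

$$d=b+c,\quad e=ta+b,\quad f=a+tb,\quad g=(t^2-1)a+tb,$$
$$h=e+c,\quad i=f+tc,\quad j=g+tc.$$

For q = 5 we also use

$$k=g+d,\quad l=k+a,\quad m=j+b,\quad n=m+a,\quad o=n+\sigma b.$$

For q = 5, each generator negates its own root and permutes the other positive roots:

- A: (b e)(f g)(d h)(i j)(k l)(m n);
- B: (a f)(e g)(c d)(h k)(j m)(n o);
- C: (b d)(e h)(f i)(g j)(k m)(l n).

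The walls crossed by [v,wv] spell a reduced word s₁⋯s_N for w. Let α_r be the simple root of s_r, and put β_r = s₁⋯s_{r−1}α_r and β′_r = s_N⋯s_{r+1}α_r. The r-th crossing divides the edge in the ratio β_r/β′_r. Hence

$$\beta_r/\beta'_r\ \text{ is nondecreasing in } r. \tag{1}$$

A triangle misses all axes once its half-turn sides are pushed slightly into it. Therefore **its relation holds in the free product ⟨A⟩∗⟨B⟩∗⟨C⟩**.

We write the word X₀BX₁B⋯BX_r as a digit string, coding X = 1, A, C, D by 0, 1, 2, 3. For example AB = 10 and DBC = 32. Inversion reverses the string. To multiply, add the last digit of the first factor to the first digit of the second in the Klein four-group. If an interior 0 appears, delete it and add its two neighbours.

The B-walls cut the sphere into rhombi centred at the two-fold poles, and each digit records the passage through one rhombus.

**Table 1. All edge words for q = 5, up to reversal.** Semicolons separate group elements.

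| kind | words |
|---|---|
| order 5 | 10; 32, 120; 012; 113, 0112; 132, 1120; 033, 0121 |
| order 3 | 02; 13; 0130; 1131, 01121, 0133; 11210, 1330; 2132, 21120, 3130; 2131; 13130, 121120, 12132, 33120, 3332, 31212; 021310, 23310, 212110, 21311; 01313, 012112, 03312 |
| half-turns | 3; 030; 131; 232; 333; 01310; 11311; 21312; 31313; 03330; 13331; 23332, 0213120; 33333, 1213121; 0133310; 0313130 |

The first two rows contain one conjugate of AB or BC for each of the 6 + 10 axes. Each list is closed under braid moves, so it is complete by the Matsumoto–Tits theorem [BB, Thm. 3.3.1]. A half-turn edge has a word uDu⁻¹, where u is a reduced word for a shortest representative of a coset of ⟨A,C⟩. This gives the last row.

For q = 4 the same procedure gives a subset of these words: 10; 32, 120; 012; 02; 13; 0130, 1120, 132; 033, 0121; and the first six half-turns.

We use the names

$$Z=10,\quad P=02,\quad D=3,\quad Q=13,\quad Y=32,\quad R=0130,$$
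$$J_1=030,\quad J_2=131,\quad J_3=232,\quad J_4=333,\quad J_5=01310.$$

The edges Z, P, D are called *basic*. The triangle with sides Z, Q, J₂ is written ZQ(J₂), and similarly for others. The triangle 23·232 = 2132 is called E.

### 2.3 Inequalities

Each digit 3 has an *order*, AC or CA. Since relations hold in the free product:

- a 3 formed as 1+2 is AC, and one formed as 2+1 is CA;
- the 3 in a sum 3+2 = 1 is AC, and the 3 in a sum 2+3 = 1 is CA;
- a 3 copied from a factor keeps its order.

By (1), the 3 in a word u3w is AC if θ(u) < θ(w⁻¹), and CA if the reverse inequality holds. Here θ(u) = (uBa)/(uBc) and θ(∅) = a/c:

| u | 0 | 1 | 2 | 3 | 01 | 11 | 21 | 31 | 03 | 013 |
|---|---|---|---|---|---|---|---|---|---|---|
| θ(u) | f/d | g/h | i/b | j/e | e/k | b/l | h/m | d/n | m/g | o/a |

For q = 4 the first four entries are unchanged, θ(01) = a/(ta+2b+c), and θ(03) = i/e.

**Lemma 1.**

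(a) *The first 3 in each of 132, 1131, 0133, 1330, 2132, 11312 is AC. The second 3 in 03312 is CA. The orders in 033 are (CA, AC) if a > tc, and (AC, CA) otherwise. If the 3 in 2131 is CA, then c > b.*

(b) *The 3 in 32 is CA exactly when*

$$ab>ci. \tag{Y}$$

*Condition (Y) implies a > tc and b > c.*

(c) *The occurrence of a word implies the following.*

| word | instance of (1) | consequence |
|---|---|---|
| 120 | e/c < c/b | c > b |
| 113 | a/d < b/a | a² < bd |
| 0112 | b/a < a/d | a² > bd |
| 132 | h/b < f/c (h/b < b/c if q = 4) | c < b |
| 0121 | g/c < d/e | not (Y) |
| 1131 | a/c < b/g | c > τa |
| 11210 | f/d < h/g | not (Y) |
| 2132 | m/b < a/c | c < σ²a |
| 3130 | a/c < d/f | a < τc |
| 13130 | g/c < c/f | c > b |
| 121120 | e/j < c/f | not (Y) |
| 021310 | b/a < c/m | c > τb |
| 21311 | h/b < b/a | b² > ah |
| 31212 | i/b < e/j | impossible |

(d) *The only caps are Z, P, Q, Y, R. In the last three, the 3 must be CA. Thus the Y cap needs (Y). The Q cap needs cg > ah, hence a < tc. The R cap needs q = 5, a > b and c > τ²a + τb.*

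*Proof.* Parts (a)–(c) follow by substituting the roots. For 033, use fe − dj = (a − tc)(ta + 2b + c). The comparison for its second 3 has the same factor a − tc. For 2131, note that c ≤ b gives h² < gm. For the entries "not (Y)", which are used only for q = 5, condition (Y) gives e > c, g > d, f > τd > 2τc, h < τg and j < 2τe.

A cap meets only its own axis. Its word is therefore conjugate in the free product to (AB)^{±1} or (BC)^{±1}. Table 1 and part (a) leave the five words stated. The R cap needs θ(01) > θ(0). This fails for q = 4. For q = 5 it reads σc(a − b) > τa² + (τ+2)ab + 2τb². ∎

## 3. Some forced intersections

Write v − wv = 2(δ_A a + δ_B b + δ_C c), regarding the roots as vectors. Then δ(w) = Σ α_r(v)β_r, where β_r is expanded in simple roots. This gives

$$\delta(10)=(f,b,0),\quad \delta(01)=(a,e,0),\quad \delta(02)=(0,d,c),\quad \delta(20)=(0,b,d),\quad \delta(3)=(a,0,c),$$
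$$\delta(13)=(th,h,c),\quad \delta(31)=(te,e,h),\quad \delta(32)=(i,d,d),\quad \delta(23)=(a,h,h).$$

For q = 5 we also have

$$\delta(030)=(f,b+k,d),\quad \delta(210)=(f,b+g,k),\quad \delta(232)=(i,d+m,d+j),$$
$$\delta(0130)=(\tau k,\tau^2(a+b+d),d),\quad \delta(0310)=(e+f,b+g+l,k).$$

Draw the vertex figure at v in the coordinates (ξ,η) = (δ_A/δ_B, δ_C/δ_B). Corners are then segments, and D lies at infinity in the direction (a,c). No two corners may cross.

**Lemma 2.** *None of the following occurs in a configuration. In (b) and (f)–(i) we assume q = 5.*

(a) *The triangle 31·23 = 333.*

(b) *ZR(J₅) when c < σa; or the triangle 23·2312 = 21312.*

(c) *ZP(J₁) together with the edge Y, when c < b.*

(d) *The Q cap or ZQ(J₂), together with the Y cap or YP(J₃).*

(e) *01·23 = 033 together with YP(J₃); or 02·13 = 033 together with ZQ(J₂).*

(f) *YQ(D) together with 012·32 = 0112.*

(g) *ZQ(D) or ZQ(J₂), together with ZR(J₁) or ZR(J₅) and the R cap.*

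(h) *ZR(J₁) together with 0130·3 = 0133, when c < σ²a; or E together with 2132·3 = 2131.*

(i) *E together with 13·02 = 132.*

*Proof.* (a) The Q edge from δ(3) to δ(01) is given by δ_A = a and δ_B/e + δ_C/c = 1, with δ_B, δ_C ≥ 0. The triangle (0, δ(13), δ(23)) meets the plane δ_A = a in a segment. At its two ends δ_B/e + δ_C/c equals h/e + h/c > 1 and a/(te) + a/(th) < 2/t² ≤ 1. So the edge pierces the triangle.

(b) We have δ(01310) = δ(0130) + (τe, e+g, g) and δ(11210) = δ(01310) + (d, −e, 0). The segment [01, 11210] is an image of the edge J₅. Its ξ-range contains [σ,1], which in turn contains the ξ-range of the corner [0130, 01310].

The point 01310 lies above this segment, because 11210 has the same δ_C, a larger δ_A and a smaller δ_B. The point 0130 lies below it if

$$\tau a^3+\tau^3a^2b+2\tau^2ab^2+\tau^2b^3>c(\tau a^2+\tau^2ab+\sigma b^2)+c^2(a+\sigma b).$$

This holds for |c| < σa, so the edge meets the corner. Now v and both ends of the edge lie on the same side of the pentagon plane through 0130 and 01310, at depths proportional to k, d, l. The meeting point therefore lies in the triangle.

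This argument used only a, b, d > 0 and |c| < σa. Reflecting the surface in C conjugates all labels by C and replaces (a,b,c) by (a,d,−c). It turns the second triangle into ZR(J₅). Lemma 1(c) for 2132 gives the required bound on |c|.

(c) The Y edge (1−s)δ(3) + sδ(02) meets the cone λδ(10) + μδ(20) where μ = c/d, λ = a(1−s)/f and sd = b(λ+μ). Since ac < bf, the solution has 0 < s < b/d. Hence λ + μ < 1, and the point lies in the triangle.

(d) The corners [13,31] and [01,31] have ξ in [a/e, t], and their η-ranges contain [c/d, 1] in their interiors. For [23,32] and [02,32] the roles of these two intervals are exchanged. So they cross.

(e) The corner [10,23] crosses [02,32], since a/h < t + a/d < t + a/b. The corner [20,13] lies above [01,31] at ξ = a/e and below it at ξ = t.

(f) The point 32 lies below the line of the corner [23,D]. The point 210 has η > 1, and it lies above that line exactly when a² > bd. So [210,32] crosses [23,D].

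(g) By Lemma 1(d), both 030 and 0310 have ξ < a/e and 0 < η < 1. Hence each of [10,030] and [10,0310] crosses each of [01,D] and [01,31].

(h) We have δ(0133) = δ(0130) + (τ²a+c, 2τa, τa). Both points have ξ in [σ,1], inside the ξ-range of the corner [10,030]. Put φ = fδ_B − bδ_A. A point lies above that corner when fk·δ_C − dφ > 0. At 0130 this expression is −ad(a+τd). At 0133 it is

$$\tau^2a(a+\tau b)(a+b)-d(\tau^2a^2+\tau ad-bc).$$

For |c| < σ²a the subtracted term is less than a(b+σ²a)(2τa+2b), so the expression is positive. Thus [0130,0133] crosses [10,030]. The second claim follows by reflection in C, as in (b).

(i) The corner [232,32] starts at ξ < τ, and at ξ = τ it lies below [02,31]. Its starting point lies above [02,31] if τeb(b+j) > i(be+cd). This holds because b + j > i, and because ab > cm gives b > τc and e > d. ∎

## 4. Triangles without a basic side

**Proposition 3.** *A triangle without a basic side is one of*

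$$13\cdot23=113,\qquad 012\cdot32=0112,\qquad E.$$

*Each of these requires q = 5 and (Y).*

### 4.1 A self-intersection test

Let q = 5. The heights of the vertices along a five-fold pole are ±p₁, …, ±p₆. After scaling, p₁ − p_r = 0, c, d, h, k, l for r = 1, …, 6, and 2p₅ = τc + a. In particular p₁ > ⋯ > p₅ > |p₆|.

To find the height of wv along the five-fold pole of the chamber of v, apply the letters of w from left to right to p₁, using

$$A=(p_3\ p_4)(p_5\ p_6),\quad B=(p_2\ p_3)(p_4\ p_5),\quad C=(p_1\ p_2)(p_5\ {-p_6}).$$

Heights along the two-fold pole are found in the same way, starting from the root o.

A *passage* in a word z is a block of interior digits of one of two kinds.

- **Kind I:** 1 or 11, with both neighbours in {2,3}. The edge crosses a face of the spherical dodecahedron between nonadjacent sides. Let N be the centre of that face.
- **Kind II:** 33. The edge crosses two consecutive rhombi, each between opposite sides. Let N be the five-fold pole on their common side.

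Let H be the height along N. Let ρ be the rotation by 72° about N that turns zv towards v. Then ρzv = z′v, where z′ arises from z by deleting one 1 of the passage, or by replacing 33 by 1.

**Lemma 4.** *Let x·y = z be a relation in which z has a passage. For kind I assume that xv lies over the face centred at N. For kind II assume that no B cancels in the product. Suppose H(xv) > H(zv) > H(v) > −H(xv). Let H′ be the height along any pole of the chamber of v. If*

$$\frac{H'(z'v)-H'(xv)}{H'(v)-H'(xv)}\le\frac{H(xv)-H(zv)}{H(xv)-H(v)}, \tag{2}$$

*then the triangle is not a face.*

*Proof.* Let L = [v,zv]. In radial projection, L and the broken line v, xv, zv cross the same two sides of the pentagon, or of the first rhombus. The segment ρL separates these two sides, so it crosses both paths.

The crossing with L corresponds to two points of L of equal positive latitude. The point whose image lies on ρL is the one nearer to zv, so it has the larger height. Thus ρL passes outside L.

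On [xv,zv] the function H is at least H(zv), and on ρL it is at most H(zv). So ρL cannot pass outside this side. Now put

$$\psi=(H'(v)-H'(xv))\,H+(H(xv)-H(v))\,H'.$$

On [v,xv] this is constant, and it is positive, as one sees by adding its two end values. We have ψ(ρv) ≤ ψ(v) because v maximizes H′, and ψ(z′v) ≤ ψ(v) by (2). So ρL cannot pass outside [v,xv] either.

Hence ρL meets the triangle, with which it shares no vertex. ∎

**Table 2.** Passages are bracketed, and ±r stands for ±p_r. Here H′ is the five-fold height. We have H(xv) = p₁, except that H(xv) = p₂ in the entries marked ∗.

| z | H(v), H(zv) | x, with H′(xv) in parentheses | H′(z′v) |
|---|---|---|---|
| 23[1]2; 02[11]2 | 3, 2 | 23 (4); respectively 021 (4) | −6 |
| 03[1]3 | 3, 2 | 030 (3) | 4 |
| 13[1]2 | 4, 2 | 13 (2), 120 (3) | 3 |
| 13[1]30 | 4, 3 | 13 (2), 131 (4) | 5 |
| 12[11]20, 12[1]32 | 4, 3 | 120 (3), 1210 (5) | −6 |
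| 33[1]20 | 4, 3 | 32 (3), 330 (5) | −6 |
| 3[33]2 | 4, 3 | 32 (3), 330 (5), 31∗ (4) | −6 |
| 013[1]20, 01[33]2 | 5, 3 | 012 (2), 0130† | 2 |
| 0112[1]2; 113[1]2 | 6, 2 | 0112 (2); respectively 113 (2) | 3 |
| 013[1]3 | 5, 2 | 012 (2), 0130 (3) | 4 |
| 012[11]2 | 5, 2 | 012 (2), 0121 (4) | −6 |
| 033[1]2 | 5, 2 | 033 (4) | −6 |
| 1[33]0 | 4, 3 | 13† | 1 |
| 03[33]0 | 5, 3 | 033 (4) | 5 |
| 13[33]1 | 6, 4 | 132 (3), 1330 (5) | 6 |
| 23[33]2 | −6, 3 | 232 (−6) | −5 |
| 33[33]3 | −5, 4 | 333†, 3332∗† | −6 |
| 013[33]10 | 6, 5 | 0133 (4) | 6 |
| 313[1]3 | −5, 2 | 3130 (−4) | −3 |
| 0313[1]30 | −4, 3 | 0313 (−5), 03131 (−3) | −2 |

Lemma 4 excludes every entry. In the entries without †, the left side of (2) is at most 0. In the entries with †, we use another H′:

- For x = 0130, the three-fold pole gives (τb − c)/(τk) ≤ d/k.
- For x = 13, the two-fold pole gives (σc − b)/(σh) ≤ d/h.
- For x = 333, the two-fold pole gives H′(z′v) = −c < b = H′(xv).
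- For x = 3332, the two-fold pole gives b/(o+d) ≤ e/n.

We shall need five more instances.

**Lemma 5.** *If c ≥ τa, then none of 131·02 = 1312, 2131·02 = 21312, 1131·02 = 11312 is a face. If c ≥ τb, then neither 01310·3 = 01313 nor 31310·3 = 31313 is a face.*

*Proof.* Take the last 1 of z as the passage. Use the two-fold pole for H′ in the third case and the five-fold pole in the others. Then (2) reads, in order,

$$\frac{\tau a}{h}\le\frac ch,\qquad \frac{\tau a}{p_1+p_3}\le\frac c{p_1+p_6},\qquad \frac{2a}{o+a}\le\frac cl,\qquad \frac{\tau b}{k}\le\frac ck,\qquad \frac b{p_1+p_2}\le\frac c{p_1+p_5}.$$

Each follows from the hypothesis. ∎

### 4.2 Proof of Proposition 3

The three words of a triangle form a tripod in the tree of the free product ⟨A,C⟩∗⟨B⟩, where now AC = CA.

If one leg is empty, the relation can be written so that no B cancels. These relations are found by splitting each word of Table 1 at an interior digit.

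Otherwise the three words are u⁻¹2u′, u⁻¹1u″ and u′⁻¹3u″ for nonempty strings u, u′, u″. These relations are found by starting from the words with an interior 2. There are nine of them.

Omitting the impossible word 31212, the resulting relations without a basic word are those of Table 2 and the following.

1. The three in the statement.
2. 31·23 = 333 and 23·2312 = 21312.
3. 13·231 = 1131, 012·13 = 0133, 2132·31 = 21311, 120·012 = 132, 1210·0112 = 132, 120·0130 = 1330, 1120·0112 = 11312, 0121·113 = 0133, 021·1131 = 0331, 021·11312 = 03312.
4. 021·113 = 033, 32·330 = 3130, 132·330 = 13130, 23·231 = 2131, 0133·23 = 01313.

For q = 4, only 31·23 = 333 and 120·012 = 132 arise.

Group 2 is excluded by Lemma 2(a),(b). Each relation in group 3 contradicts a fixed order in Lemma 1(a). For the five relations of group 4, Lemma 1 and the values of θ give, respectively, these contradictions:

- a > τc, c > b and a² < bd;
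- a > τc and a < τc;
- c < b and c > b;
- (Y) and c > b;
- o/a < a/c and e/k < d/n. The first gives e > d, while n > k always holds.

In 012·32 = 0112 and in E, the order rules force (Y). In 13·23 = 113, the word 13 has order AC, so a/c > g/h > b/l. Then 113 has order AC, hence so does 23, and this is (Y). ∎

## 5. Assembling the faces

Call an edge *odd* if its word has an odd number of B's. Call it *even* if it is neither odd nor a half-turn. A triangle has zero or two odd sides. Multiplying the words of Table 1 by basic words at either end gives all triangles with a basic side. They are of three kinds.

**Connectors** have two odd sides and a half-turn. The pairs of odd sides are:

- Z with P, Q, R or 1131;
- P with Y, 0133, 1330, 2131, 3332 or 021310;
- with the half-turn D: Y–Q, R–0133, R–3130, 1131–2131 and 2132–2131.

The possible half-turns are D, J₁ for ZP; D, J₂ for ZQ; D, J₃ for YP; and J₁, J₅ for ZR. The triangle E is also a connector, with pair Y–2132.

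**Bands** have as sides D, another half-turn and an even edge. The even edge is 132 (with J₂ or J₃), 033 (with J₁ or J₄), 21311 or 01313.

**Forks** have one even side and two odd sides.

**Table 3. Forks with a basic side.**

| even side | third side, with Z | third side, with P |
|---|---|---|
| 120 | P, Q, 1120, 0121 | Z |
| 012 | P, R, 0112, 0121 | Z, Y |
| 113 | Q, 1131, 1120 | 3130 |
| 132 | Y, 1330 | Q, 2132 |
| 033 | Y, 0133, 1330 | Q, R |
| 01121 | 0112, 0121 | 121120, 212110 |
| 11210 | 1120, 0121 | 012112 |
| 21120 | 121120, 012112 | 0112, 1120 |
| 13130 | 3130, 2131 | 1131 |
| 12132 | 2132 | |
| 33120 | | 0133, 021310 |
| 23310 | | 0133, 3332 |
| 21311 | 2131 | 1131 |
| 01313 | 3130, 021310 | |
| 03312 | 2132 | 1330, 2131 |

### 5.1 Tunnels

Suppose one of the first two triangles of Proposition 3 occurs. Then (Y) holds, so the words 120, 0121, 1131, 11210, 3130 and 121120 are absent.

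If 113 occurs, its second face must be 10·13 = 113. Indeed, the only other candidate, 113·10 = 1120, needs the order CA.

If 0112 occurs, then 113 does not. Each of 212110, 012112 and 1120 now has at most one available face, and so is absent. The same then holds for 01121 and 21120. The second face at 0112 is therefore 01·012 = 0112.

We call either of these pairs of triangles a *tunnel*. Its corners form two paths, one from Z to Z⁻¹ and one from Y to Y⁻¹. For the combinatorial arguments below we replace a tunnel by a formal Z cap and a formal Y cap. The remaining corners keep their cyclic order, and now every triangle except E has a basic side.

### 5.2 The list

**Proposition 6.** *The faces of a configuration form one of the following lists.*

| | caps | triangles |
|---|---|---|
| L1 | P, Q | one ZP and one ZQ connector |
| L2 | P, R | one ZP and one ZR connector |
| L3 | Z, Y | ZP(D), YP(J₃) |
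| L4 | none | ZP(D), YP(J₃), one of the two tunnels |
| L5 | Z, P | YP(J₃), 10·32 = 132, 131·3 = 132 |
| L6 | Z, P | ZR(J₁), 0310·02 = 033, 3·333 = 033 |
| L6′ | Y, P | E, 20·132 = 2132, 131·3 = 132 |

*The lists L2, L4, L6 and L6′ require q = 5.*

*Proof.* Let M be the quotient of the surface by G, with any tunnel replaced as above. It is an orientable map with one vertex. Its branch points correspond to the caps and the half-turn edges.

**Step 1: no even edge.** All triangles are connectors. A closed cycle of connectors would give two vertices, so they form a path between two caps. A single connector gives genus 0.

Suppose the path contains YQ(D). The other face at Q is the cap or ZQ(J₂). The other face at Y is not E, since 2132 would then have no second face. So it is the cap, YP(J₃), or the tunnel not containing Q. Lemma 2(d),(f) excludes all of these.

Suppose the path contains R–0133–P. The first 3 of 0133 is AC, so R is not capped and the path continues with ZR. The two P connectors are 01310·02 = 0133 and 02·333 = 0133. Both make the last 3 of 0133 AC. So o/a < a/c, and hence c < σ²a. Lemma 2(b),(h) excludes this case.

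The subpath 1131–2131–P is excluded by Lemmas 1(c) and 5. The subpath Y–2132–2131 is excluded by Lemma 2(h).

Apart from dead ends, only ZP, ZQ, ZR and YP remain. The path Q–Z–R is excluded by Lemma 2(g). Condition (Y) excludes the Q and R caps. This leaves P–Z–Q, P–Z–R and Z–P–Y. In the last of these, Lemma 2(c) forces ZP(D). We obtain L1–L4.

**Step 2: cutting along basic edges.** From now on assume that an even edge occurs. Let K be the convex hull. The polygons of Z and P are facets of K, and D is an edge of K, because they maximize the heights along the three poles of the chamber.

The vertex figure of the surface is a simple polygon inside the convex vertex figure of K. It therefore visits its basic edges in their cyclic order on K. In this order Z is next to Z⁻¹, and P is next to P⁻¹.

Cut M along the basic edges that occur. The boundary circles are:

- a circle with the single side Z, if Z occurs;
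- a circle with the single side P, if P occurs;
- a *main* circle, with one side for each basic edge that occurs.

Consider a piece of genus γ with λ boundary circles, μ boundary sides and κ branch points. By Euler's formula it has μ + κ + 2λ + 4γ − 4 triangles. This remains true if we count neither E nor its branch point. Every counted triangle has a boundary side, so

$$\kappa+2\lambda+4\gamma\le4.$$

Thus each piece is a disc with κ ≤ 2, or an annulus with κ = 0 in which each counted triangle has exactly one basic side.

**Step 3: there is no annulus.** An annulus has no caps, so it has an even number of odd boundary sides. Its two circles are therefore Z|Z, P|P, Z|P, Z|ZD or P|PD. The two triangles on its Z and P sides are forks sharing their even edge.

Count the letters C modulo 2. In the first two cases E is absent, so M is a torus without branch points and the polyhedron has genus 1. In the other cases E is present. The third sides of the two forks are then {Y, 2132}, {Q, 2132} or {Y, 2131}. By Table 3, one of the forks is 10·32 = 132 or 13·02 = 132. The first contradicts (Y), and the second contradicts Lemma 2(i).

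So all pieces are discs. A disc with one side is a cap, or a connector followed by a cap. The even edge therefore lies in the main disc, whose dual graph is a tree.

**Step 4: the even edge does not join two forks.** If it did, one fork would contain Z and the other P. Their third sides would lead, through connectors, to two different nonbasic caps. These must be Q and R, so (Y) fails. The third side of the P fork is then Q, R, Y, 3130 or 0133. For Y the fork forces (Y). In the other cases it forces the order AC in Q or R, contrary to Lemma 1(d).

**Step 5: a band and a fork.** We first record a parity rule. A two-fold ray crosses the surface once for each half-turn edge, alternately entering and leaving the solid. The direction of a crossing depends only on whether the adjacent triangle faces the origin. Hence

(∗) *an odd number of crossings lies between those of the two half-turns of a band.*

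The depths δ_B of the crossings for D, J₁, J₂, J₃, J₄ are 0, b, e, d, h. No crossing lies between those of D and J₁, so no band contains J₁.

Let x be the third side of the fork. It leads, possibly through E, to a cap or to a connector on the other of Z and P. If it leads to a cap, that other edge does not occur, since it would give κ ≥ 3.

The forks at 132 and 033 with x = Y, Q or R give x the order AC. In these cases x is neither capped nor a side of E. So the only route to a cap, or through E, is x = 2132 followed by E and the Y cap. This gives L6′.

In the remaining cases x lies in a connector with Z or P.

- **x = 1330 or 0133.** The fork makes the last 3 of x CA, whereas each P connector makes it AC.
- **The band edge is 21311.** If x = 1131, then c > τa. If x = 2131, its 3 is CA, so c > b. Then b² > ah gives b > 2a, so again c > τa. Lemma 5 excludes the fork in the first case and both P connectors in the second.
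- **The band edge is 01313.** Then x = 021310, so c > τb. Lemma 5 excludes both bands.
- **The band edge is 033, and x = Y or Q.** Lemma 2(e) applies.
- **The band edge is 132, and x = Y or Q.** Here c < b, and D, J₂, J₃ are all used. The other two discs are therefore caps. The case x = Y is L5. If x = Q, the band contains J₃, so (∗) gives e < d, that is, c > ta. Then cg > a(ta+2b) > ah. This contradicts the order AC of Q.
- **The band edge is 033, and x = R.** Then a > tc, and the band contains J₄.

Consider this last case for q = 5. Lemma 2(b) forces ZR(J₁). There is no Q cap, since a > tc. A connector YP(J₃) would violate (∗), since b < d < h. So the other two discs are caps, and we obtain L6.

For q = 4, use standard coordinates v = (x,y,z) with 0 < x < y < z. The inequality a > tc says z < x + y. The edge R ends at (−y,−z,x), and (1) for the word 0130 gives y² < xz. Hence 1 < y/x < τ.

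The band contains the triangle v, (−x,z,y), (y,−z,−x). The plane with first coordinate x cuts this triangle in the chord from

$$(y,z)\quad\text{to}\quad -\Big(\frac{z(3x-y)}{x+y},\ 2x-y\Big).$$

For 1 < y/x < τ we have

$$\frac{(2x-y)(x+y)}{z(3x-y)}>\frac{2x-y}{3x-y}>\frac{x}{x+2y}>\frac{z-y}{z+y}.$$

So the chord subtends more than 135° at the first coordinate axis. Such a chord crosses its image under a quarter-turn, a contradiction. ∎

## 6. Existence

The seven known types exist by [GS], [G] and [GSW]. In each of L4, L5 and L6 the corners form a single cycle and the labels generate G. Each list therefore defines a connected closed surface, and it remains to embed it. In this section we write w for the point wv.

### 6.1 Genus 12 and genus 30: the list L5

Let q be 4 or 5. Take b = 1 and a = c small. Let U be the union of the three tetrahedra that join the edge [BC, DBC] to the segments

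$$[1,BA],\qquad [BA,DBA],\qquad [DBA,D].$$

The triangles of L5 are faces of images of these tetrahedra. The caps are facets of K, and no triangle contains a diagonal of a cap. It therefore suffices to show that all the tetrahedra meet in common faces.

Take the axis of D as vertical. The points 1, BC, BA have depths 0 < d < e and horizontal coordinates (a,c), (i,b), (g,h). Since ab < ci and gb < hi, the points 1 and BA lie on the same side of the vertical plane through [BC, DBC]. Seen along this edge, the points 1, BA, DBA, D thus lie in four successive quadrants. So the three tetrahedra meet properly.

As a → 0, the set U tends to the triangle on three consecutive vertices of an equator of the cuboctahedron or icosidodecahedron. Two such triangles meet only if they share a vertex. So we need only compare U, AB·U and CB·U, the three images that contain the edge [1,D].

The level sets of ξ − η − (t−1)/2 are planes through this edge. On the other vertices of U, this function tends to ±(t−1)/2. On the other vertices of AB·U, it tends to

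$$\frac{t+1}{2}\quad\text{or}\quad\frac{t^3-1}{t^2+1}-\frac{t-1}{2}.$$

Both values exceed (t−1)/2. On CB·U it tends to their negatives. Hence the three images meet only in [1,D], and L5 embeds.

### 6.2 Genus 30: the list L6

Take b = 1, then a small, and then c > 0 much smaller. Let Π, Π₀, Π′ be the tetrahedra that join [AB, CB] to

$$[ABAB,ABD],\qquad [ABD,CBD],\qquad [CBD,CBAB],$$

respectively, and let U be their union. As before, it suffices to show that all their images meet properly.

The four outer vertices lie below [AB, CB]. For ABAB and ABD, the ratios of sideways displacement to depth below this edge are proportional to (fk − de)/g and (fe − dj)/(τa + c). These tend to 2 and 2σ. For CBAB and CBD the signs are reversed. So the three tetrahedra lie consecutively in a wedge of angle less than 180°.

By the words of their edges, the tetrahedra lie over the chain of rhombi of CBAB, CB, 1, AB, ABAB. Here Π lies over the last four, Π′ over the first four, and Π₀ over the middle three. The images over the rhombus of v are therefore U, V = BA·U, W = BABA·Π, DV and DW. The vertices of V and W are

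$$V:\ v,\ 3,\ 10,\ 030,\ 033,\ 0310;\qquad W:\ v,\ 01,\ 02,\ 0130.$$

We check all pairs, up to the symmetry D.

- **V and W against DV and DW.** The plane through the origin, v and Dv separates them. Indeed, at c = 0 it is the mirror of C, and the other vertices of V and W have positive distances d, g, i, a, h, b, o from it.
- **V against W.** The plane through v, 10 and 030 supports V, by the wedge property. In the vertex figure, D lies above this line. The points 01, 02 and 0130 lie below it; for 0130 see the proof of Lemma 2(h). So V ∩ W = {v}. Applying AB settles U against BA·Π.
- **U against W and BA·Π′.** The function δ_A − δ_B + δ_C is positive at all vertices of U. It is nonpositive at all vertices of the other two tetrahedra.
- **U against BA·Π₀.** This tetrahedron tends to the segment from v to 030. On that segment the same function is negative except at v, and v is not in the limit of U. So the two sets are disjoint for small a.

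Thus L6 embeds.

### 6.3 Genus 31: the list L4

We drill twelve twisted tunnels through the polyhedron of genus 19. Fix positive a ≠ b, and let c > 0 be small.

At c = 0, the Y caps, the P caps and the triangles YP(D) subdivide ∂K. For small c they therefore form a star-shaped surface. Attach the following cells to it.

- Beneath each adjacent pair of triangles YP(D), attach the tetrahedron with opposite edges D and J₃.
- Above each Y cap and its five adjacent triangles, attach the antiprism spanned by that cap and the parallel Z pentagon.

Cells of the same kind have radial projections with disjoint interiors. So all the cells meet in common faces, and the boundary of their union is L3.

Consider the antiprism whose Z pentagon contains v. Seen from its axis, the vertices 113, 13, 3, 02, 012 of the Y pentagon are turned from v by

$$-144^\circ-\varphi,\quad -72^\circ-\varphi,\quad -\varphi,\quad 72^\circ-\varphi,\quad 144^\circ-\varphi.$$

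Here 0 < φ < 72°, and φ < 36° exactly when a < b. Use the tunnel with edges 13, 113 if a < b, and the tunnel with edges 012, 0112 if a > b. For a suitable orientation, its two lateral edges turn by angles ω and ω + 72°, with 72° < ω < 108°. The tunnel lies in the antiprism and meets the antiprism's boundary only along the two pentagons.

It remains to see that the tunnel is embedded. Parametrize the pentagons as u(α) and w(β), with vertices at the integers, so that w(α) is turned by ω from u(α). A horizontal section of the tunnel consists of the points (1−s)u(α) + s·w(β), where (α,β) runs along a staircase with α ≤ β ≤ α+1.

A double point would require the chords u(α′) − u(α) and w(β′) − w(β) to be antiparallel. The direction of a chord of a convex polygon is monotone in both endpoints. So the angle between these chords lies in [ω, ω+72°] and is not 180°.

Replacing the caps by tunnels therefore embeds both lists L4.

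### 6.4 Genus 11 with rectangles

Let q = 5. Consider the sphere Σ formed by the Z caps, the Q caps and the triangles ZQ(J₂). At a = 0 the Z caps, the Q caps and ZQ(D) subdivide ∂K. Then Σ is star-shaped, since in radial projection it only uses the other diagonal of each quadrilateral.

As long as cg > ah, no face plane of Σ passes through the origin. The radial projection then preserves orientation on every face and has degree one, so Σ stays star-shaped. We may move v within this region to a point with b = 0 and c > τ²a > 0.

There the facets of K are pentagons, triangles and rectangles, and Σ meets ∂K only in the pentagons. Deleting the open pentagons from Σ ∪ ∂K gives an embedded polyhedron with 60 vertices, 210 edges and 130 faces.

## 7. Proof of the Theorem and the Corollary

A face list determines the combinatorial type, and conjugate lists give the same type. The genera follow from Euler's formula.

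**L1 and L2.** The triangles ZP(D), ZP(J₁), ZQ(D), ZQ(J₂), ZR(J₁), ZR(J₅) are the conjugates of ZP(D) by u = 1, B, A, AB, BA, BAB. The type given by a pair u, u′ depends only on u⁻¹u′, up to inversion. The two half-turns must differ, so this element is (AB)^{±1} or BAB. Hence there are at most two types of genus 5 and at most two of genus 11. These are the known ones.

**L3** gives the known types of genus 7 and 19.

**L5, L6 and L6′.** The list L5 gives genus 12 for O and genus 30 for I. The lists L6 and L6′ are conjugate under C and give genus 30.

The two types of genus 30 are different. Each vertex lies in exactly one pentagon, so G is the full group of orientation-preserving automorphisms of the map. Being a half-turn edge is therefore a combinatorial property. The triangles adjacent to a pentagon have such an edge in L6, but not in L5.

**L4** gives genus 31. Count the 3-cycles of the edge graph. Each edge orbit labelled by an element of order 3 contributes one orbit of 20 cycles, and all other orbits of 3-cycles have size 60. One list has two such edge orbits, P and Q, and the other has only P. The totals are 40 and 20 modulo 60, so the two types differ.

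**Polyhedra that were subdivided in §2.1.** Each added orbit of diagonals can be flipped. If it consists of the sides of a central cap, the flip replaces that cap by the one on the apexes of the adjacent triangles. This gives two subdivisions that survive the same perturbation of v. Their lists differ in one edge orbit and in the faces on that edge only.

The two tunnels cannot occur at the same v. So Proposition 6 leaves only the flips

$$ZP(D)\leftrightarrow ZP(J_1),\qquad ZQ(D)\leftrightarrow ZQ(J_2),\qquad ZR(J_1)\leftrightarrow ZR(J_5).$$

Before the perturbation, the two diagonals have equal depth. In the last two cases this forces a = b = 0, which puts v on an axis. In the first case it forces b = 0.

For q = 4, the equality b = 0 is incompatible with the limiting inequality cg ≥ ah of the Q cap. For q = 5, the possibilities arising from L1 and L2 are conjugate under B, and they give the polyhedron of §6.4. The same argument shows that a generic configuration has no adjacent coplanar faces.

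Together with Leopold's tetrahedral type, we obtain exactly the thirteen types of the Theorem. ∎

For the Corollary, genus 0 and genus 1 occur by [GS]. A combinatorially regular polyhedron has faces of a single size, so among the new types only those of genus 31 are candidates. If such a map were transitive on its 360 edges, its number of 3-cycles would be divisible by 120. We saw that this number is 20 or 40 modulo 60. Among the seven known types, only Grünbaum's is regular [GSW]. ∎
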